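# The Range of $B_s\to\mu^+\mu^-$ in Supergravity Models and the Exclusion of its Second Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limits on the size of supersymmetric effects in $B_s\to\mu^+\mu^-$ have come from benchmarks or from scans over bounded mass ranges. We derive them analytically, without restricting the superpartner mass scale. Let $z$ be the Higgs mediated amplitude in units of the Standard Model one. A sharp inequality for the one loop integral, combined with vacuum stability, gives the exact range of $z$ generated by the stop loop. Including the gluino, wino and bino loops in a class of mSUGRA-like models with $\mu>0$, we find $-4.5\,T^3\le z\,(M_A/{\rm TeV})^2\le3.0\,T^2$, where $T=\tan\beta/50\le1$. Given the LHC ditau limit on $M_A$, this excludes the second solution $z\simeq1$, which the 2026 LHCb data still allow. It follows that $A_{\Delta\Gamma}>0.91$, and that the effective lifetime lies within 0.007 ps of its Standard Model value. The branching ratio cannot exceed $2.1\,(3.4)\times10^{-8}$ for $\tan\beta\le50\,(55)$. We also comment on R parity violation, where the second solution survives.

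**1. INTRODUCTION.** Supersymmetric (SUSY) models contain many unknown masses, and direct searches have pushed these to ever higher values. It is therefore useful to have predictions that hold however heavy the superpartners are. The decay $B_s\to\mu^+\mu^-$ is well suited to this. Its Standard Model (SM) branching ratio is small and well known, $Br_{\rm SM}=(3.66\pm0.14)\times10^{-9}$ [1]. Its Higgs mediated amplitude grows as $\tan^3\beta$ and does not vanish when the superpartner masses are scaled up together [2].

Arnowitt, Dutta, Kamon and Tanaka [3] used the decay to test minimal supergravity (mSUGRA). For $m_0,m_{1/2}<1$ TeV and $|A_0|<4m_{1/2}$, they found that a branching ratio above $7\,(14)\times10^{-8}$ would rule out the model for $\tan\beta\le50\,(55)$. Dedes and Huffman [4] extended this to models with only CKM flavor violation. From a scan with $\mu>0$ and soft masses below 2.5 TeV they fitted the envelope

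$$Br\lesssim5\times10^{-7}\left(\frac{\tan\beta}{50}\right)^6\left(\frac{650\ {\rm GeV}}{M_A}\right)^4+1.0\times10^{-8},\tag{1}$$

and noted that a signal would bound $M_A$ from above. Later studies added LHC data [5,6] and vacuum stability [6], again for scans or benchmarks.

The measured rate is now close to $Br_{\rm SM}$, but this does not show that the SUSY amplitude is small. A second solution, with an amplitude as large as the SM one, gives the same rate with a shorter lifetime [7]. It was exhibited in a SUSY benchmark in Ref. [8], and the latest LHCb measurement [9] does not exclude it.

In this paper we replace the scans by inequalities. The results, which to our knowledge are new, are the exact range of Eq. (12), the bound of Eq. (15), and the resulting exclusion of the second solution. We work at large $\tan\beta$ and leading order in $v^2/M_{\rm SUSY}^2$, with the $\tan\beta$ enhanced one loop corrections resummed.

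**2. MSUGRA AND RELATED MODELS.** Let $Q,U,D,L,E>0$ be the squared soft masses of the third generation, with $m_Q=\sqrt Q$ etc. A bar denotes the first two generations. We assume minimal flavor violation. As in Ref. [6], $\zeta$ is the fraction of the splitting $Q-\bar Q$ that is aligned with the up quark Yukawa matrix. We consider all spectra for which

- (a) the parameters are real, $\mu>0$, and the gaugino masses are unified, $0<M_i\propto g_i^2$;
- (b) $\bar m_L\ge0.6M_2$, $\bar m_E\ge0.6M_1$ and $\bar m_Q\ge1.5M_2$;
- (c) $Q-M_3^2\le D\le2Q$;
- (d) $0.4\,\bar m_Q\le m_Q\le\bar m_Q$ and $0\le\zeta\le1$;
- (e) the electroweak vacuum is stable.

No Higgs mass, dark matter, $b\to s\gamma$ or muon $g-2$ constraint is imposed. For the couplings at the superpartner scale we use

$$y_t^2\le0.70,\quad g^2\le0.42,\quad g'^2\le0.14,\qquad g_3^2\le2y_t^2,\quad g^2\le0.8y_t^2,\quad g'^2\le0.3y_t^2,\tag{2}$$

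as appropriate for scales from about 2 to 100 TeV.

In mSUGRA, (b) and (c) follow from the one loop renormalization group equations [10]. Define

$$K_3=\tfrac89(M_3^2-m_{1/2}^2),\qquad K_2=\tfrac32(m_{1/2}^2-M_2^2),\qquad K_1=\tfrac2{11}(m_{1/2}^2-M_1^2).$$

A light generation sfermion of hypercharge $Y$ has squared mass $m_0^2+Y^2K_1$, plus $K_2$ for a doublet and $K_3$ for a squark. At 2 TeV, $(M_1,M_2,M_3)\simeq(0.47,0.85,2.15)m_{1/2}$. The three mass ratios in (b) are smallest at $m_0=0$, where they are 0.79, 0.80 and 2.2. At 100 TeV they are still about 0.67, 0.67 and 1.6.

For any $m_0$, $A_0$ and Yukawa couplings one also has the sum rules

$$2Q-U-D=2\bar Q-\bar U-\bar D=2K_2-\tfrac12K_1>0,\tag{3}$$

$$M_A^2+M_Z^2=\tfrac32\left[(\bar U-U)-(\bar D-D)\right]-\tfrac12(\bar E-E).\tag{4}$$

Eq. (3) gives $D\le2Q$. With the usual ordering $E\le\bar E$, Eq. (4) gives $U-D<\bar U-\bar D=K_1/3$. Then Eq. (3) gives $Q-D<K_2<M_3^2$.

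We do not derive (d) from the unification scale parameters, and it remains an assumption. By Eq. (3), its lower limit holds for any stop mass provided $m_D\ge0.6\,\bar m_D$. Renormalization group running typically gives $1/2<\zeta<1$ [6].

We next use (e). Along real values $h,\phi_L,\phi_R$ of the Higgs and stop fields, the tree level potential is

$$V=Q\phi_L^2+U\phi_R^2-2y_t|A_t|\,h\phi_L\phi_R+V_4,$$

$$V_4=y_t^2\left(h^2\phi_L^2+h^2\phi_R^2+\phi_L^2\phi_R^2\right)+\frac{g_3^2}6(\phi_L^2-\phi_R^2)^2+\frac{g^2}8(h^2-\phi_L^2)^2+\frac{g'^2}8\left(h^2+\frac{\phi_L^2-4\phi_R^2}3\right)^2.$$

The Higgs mass term is of order $v^2$ and has been dropped. Take the ray through $h^2=1$, $\phi_L^2=p$, $\phi_R^2=1-p$, with $p=m_U/(m_Q+m_U)$. The quadratic term is then $m_Qm_U$. The potential is nonnegative on this ray only if $y_t^2A_t^2\le(m_Q+m_U)^2V_4$. By Eq. (2),

$$V_4/y_t^2\le1+p(1-p)+\tfrac13(1-2p)^2+\tfrac1{10}(1-p)^2+\tfrac1{240}(5p-1)^2.$$

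The right side is convex in $p$, and equals 1.4375 at $p=0$ and 1.4 at $p=1$. Stability thus requires

$$|A_t|\le a\,(m_Q+m_U),\qquad a=1.2.\tag{5}$$

Such departures from the D-flat direction were studied in Refs. [11,12]. What matters here is that Eq. (5) involves the sum of the masses.

**3. $B_s\to\mu^+\mu^-$ DECAY.** The Higgs mediated amplitude relative to the SM one is [6,8]

$$z=\frac K{1+\Delta_\mu}\left[\frac1{1+\Delta_0}-\frac1{1+\Delta_b}\right],\qquad K=\frac{\kappa\tan^2\beta}{M_A^2}=7.0\,T^2\left(\frac{\rm TeV}{M_A}\right)^2.\tag{6}$$

This is Eq. (25) of Ref. [8] with $\Delta_i=\epsilon_i\tan\beta$. Here $T=\tan\beta/50$ and $\kappa=\pi M_{B_s}^2/(\alpha_2Y_0)=2.8\times10^3\ {\rm GeV}^2$, where $Y_0$ is the SM loop function. The threshold corrections [6,13] are built from

$$I(A,B,C)=\int_0^\infty\frac{x\,dx}{(x+A)(x+B)(x+C)}.$$

With $t=\tan\beta$, $c_3=g_3^2/6\pi^2$, $c_2=3g^2/32\pi^2$ and $c_1=g'^2/16\pi^2$, they are

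$$\Delta_b=\Gamma(Q)+\Delta_H,\qquad\Delta_0=(1-\zeta)\Gamma(Q)+\zeta\Gamma(\bar Q),\qquad\Delta_H=\frac{t\,y_t^2}{16\pi^2}\,\mu A_t\,I(Q,U,\mu^2).\tag{7}$$

The gaugino part is $\Gamma(q)=G(q)-W(q)-W_D$, where

$$\begin{aligned}
G(q)&=t\mu\left[c_3M_3\,I(M_3^2,D,q)-\tfrac19c_1M_1\,I(M_1^2,D,q)\right],\\
W(q)&=t\mu\left[c_2M_2\,I(M_2^2,\mu^2,q)+\tfrac16c_1M_1\,I(M_1^2,\mu^2,q)\right],\\
W_D&=\tfrac13\,t\mu\,c_1M_1\,I(M_1^2,\mu^2,D),\\
\Delta_\mu&=-t\mu c_2M_2\,I(M_2^2,\mu^2,\bar L)+t\mu c_1M_1\left[I(M_1^2,\bar L,\bar E)+\tfrac12I(M_1^2,\mu^2,\bar L)-I(M_1^2,\mu^2,\bar E)\right].
\end{aligned}\tag{8}$$

Our basic tool is the following inequality, valid for any three positive masses:

$$m_3\,(m_1+m_2)\,I(m_1^2,m_2^2,m_3^2)\le\varphi_*<1.133.\tag{9}$$

Here $\varphi_*$ is the maximum of

$$\varphi(u)=2u\,I(1,1,u^2)=\frac{2u\,(1-u^2+u^2\ln u^2)}{(1-u^2)^2}.$$

To prove it, insert the identity

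$$\frac{m_1+m_2}{(x+m_1^2)(x+m_2^2)}=\frac1{m_1-m_2}\int_{m_2}^{m_1}\frac{2m\,dm}{(x+m^2)^2}\tag{10}$$

into $I$. The left side of Eq. (9) becomes the average of $\varphi(m_3/m)$ over $m$ between $m_1$ and $m_2$. It is therefore at most $\varphi_*$, and this value is attained for $m_1=m_2$.

To locate the maximum, write

$$\varphi(u)=\int d\ln x\;\frac{2x^{3/2}}{(x+1)^2}\cdot\frac{u\sqrt x}{x+u^2}.$$

The integrand is log-concave in $(\ln x,\ln u)$, so $\ln\varphi$ is concave in $\ln u$ by Prékopa's theorem [14]. Now $\varphi(2.0)=1.13119$, $\varphi(2.1)=1.13194$ and $\varphi(2.2)=1.13159$. The maximum thus lies between 2.0 and 2.2, and extending the two chords gives $\varphi_*<1.133$.

The factor $m_Q+m_U$ in Eq. (5) is exactly the one that Eq. (9) absorbs. All masses drop out, and

$$|\Delta_H|\le\delta\equiv\frac{t\,y_t^2}{16\pi^2}\,a\varphi_*\le0.302\,T.\tag{11}$$

Consider first the case where the stop loop is the only source of flavor change, i.e. $\zeta=0$ or $Q=\bar Q$. Conditions (a)–(d) are not needed here, and $A_t$ may be complex. Then $\Delta_b=\Delta_0+\Delta_H$, and $\Delta_H$ fills the disc $|\Delta_H|\le\delta$. For real $1+\Delta_0>\delta$ and $1+\Delta_\mu>0$, Eq. (6) is a Möbius map of this disc with real coefficients. Hence $z$ fills the disc whose diameter is the real interval $[z_-,z_+]$, with

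$$z_\pm=\pm\frac{K\,\delta}{(1+\Delta_\mu)(1+\Delta_0)(1+\Delta_0\pm\delta)}.\tag{12}$$

Given Eq. (5), this range cannot be improved. The boundary is reached for $m_Q=m_U$, $\mu\simeq2.1\,m_Q$ and maximal $|A_t|$.

If only the gluino is kept in Eq. (8), then $\mu M_3>0$ gives $\Delta_0\ge0$ and $\Delta_\mu=0$. All the discs then lie inside the one with $\Delta_0=0$. At $\tan\beta=50$ its diameter is

$$-3.03\le z\,(M_A/{\rm TeV})^2\le1.63.\tag{13}$$

**4. MEASUREMENT OF $B_s\to\mu^+\mu^-$ AT THE LHC.** With SM-like $B_s$ mixing, the heavy and light mass eigenstates decay at rates proportional to $|1-z|^2$ and $|z|^2$ [7,8]. Their lifetimes are $\tau_H\simeq1.62$ ps and $\tau_L\simeq1.43$ ps. With $\rho=\tau_L/\tau_H=0.88$, the time integrated rate and the effective lifetime are

$$R\equiv\frac{Br}{Br_{\rm SM}}=|1-z|^2+\rho|z|^2,\qquad\tau_{\mu\mu}=\tau_H-(\tau_H-\tau_L)\frac{\rho|z|^2}R.\tag{14}$$

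The rate asymmetry is $A_{\Delta\Gamma}=(|1-z|^2-|z|^2)/(|1-z|^2+|z|^2)$.

Combining Runs 1–3, LHCb finds $Br=(3.25^{+0.29}_{-0.28})\times10^{-9}$, where we have added the errors in quadrature [9]. Including the SM error, $0.72<R<1.06$ at $2\sigma$. This assumes $A_{\Delta\Gamma}=1$. For $A_{\Delta\Gamma}=-1$ the inferred Run 3 rate is 9.2% higher [9], and we apply this correction to the combination. For real $z$ there are then two solutions,

$$\text{I:}\ \ -0.03<z<0.17,\qquad\qquad\text{II:}\ \ 0.94<z<1.14.$$

They have $\tau_{\mu\mu}\simeq\tau_H$ and $\tau_{\mu\mu}\simeq\tau_L$ respectively. The combined LHCb lifetime is $1.60\pm0.16$ ps, and Run 3 alone gives $1.42\pm0.18$ ps [9]. Both solutions are thus allowed.

Searches for $H,A\to\tau\tau$ exclude $\tan\beta>8\,(19)$ at $M_A=1.0\,(1.5)$ TeV [15]. They reach about 2 TeV at $\tan\beta=50$ [16]. For $10\le\tan\beta\le50$ we use the weaker linear limit $M_A\ge40\ {\rm GeV}\times\tan\beta$, i.e. $M_A\ge2T$ TeV. The published limits refer to the $M_h^{125}$ benchmark and would weaken if $H$ and $A$ decayed mainly to superpartners. This limit is therefore a separate assumption wherever we use it.

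**5. RESULTS FOR MSUGRA.** We now keep all the loops of Eq. (8), including the flavor changing gaugino terms. We will show that under (a)–(e), for $T\le1$,

$$\boxed{\;-4.5\,T^3\ \le\ z\left(\frac{M_A}{\rm TeV}\right)^2\le\ 3.0\,T^2\;}\tag{15}$$

Write $z=KF/(1+\Delta_\mu)$, where $F$ is the bracket in Eq. (6). Eq. (9) gives $\mu M\,I(M^2,m^2,\mu^2)\le\varphi_*M/(M+m)$. Dropping the positive terms of $\Delta_\mu$, and using (b) and $M_1<M_2$, we obtain

$$\begin{aligned}
-\Delta_\mu&\le t(c_2+c_1)\varphi_*/1.6\le0.173\,T,\\
W(\bar Q)&\le t(c_2+c_1/6)\varphi_*/2.5\le0.094\,T,\\
W_D&\le tc_1\varphi_*/3\le0.017\,T.
\end{aligned}\tag{16}$$

We examine first the lower limit. The gluino and wino loops have opposite signs, and we compare them under the integral:

$$\Gamma(q)+W_D=t\mu\int_0^\infty\frac{x\,dx}{x+q}\left[\frac{\gamma(x)}{x+D}-\frac{\omega(x)}{x+\mu^2}\right],\tag{17}$$

$$\gamma=\frac{c_3M_3}{x+M_3^2}-\frac{c_1M_1/9}{x+M_1^2},\qquad\omega=\frac{c_2M_2}{x+M_2^2}+\frac{c_1M_1/6}{x+M_1^2}.$$

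By (a), $c_2=\frac9{16}c_3M_2/M_3$ and $c_1=\frac9{40}c_3M_1/M_3$. Also $M^2/(x+M^2)$ increases with $M$. In units of $c_3M_3/(x+M_3^2)$ we thus have $\gamma\ge\frac{39}{40}$ and $\omega\le\frac9{16}+\frac3{80}=\frac35$. Hence $\gamma\ge\frac{13}8\omega$.

Write Eq. (17) as $P(q)-N(q)$, where $P$ and $N$ come from the positive and negative parts of the bracket. Both are nonnegative and decrease with $q$. Since $D\le2Q$,

$$\frac\omega{x+\mu^2}-\frac\gamma{x+D}\le\frac\omega{x+\mu^2}\left[1-\frac{13x}{8(x+2Q)}\right],$$

and the right side is positive only for $x<3.2\,Q$. The inequality $m/(x+m^2)\le1/(2\sqrt x)$ gives $\mu x\,\omega/(x+\mu^2)\le(c_2+c_1/6)/4$. Setting $x=Qy$, we find for all $q\ge Q$

$$N(q)\le\frac t4\left(c_2+\frac{c_1}6\right)\int_0^{3.2}\frac{(2-5y/8)\,dy}{(y+1)(y+2)}\le0.035\,T\equiv\eta.\tag{18}$$

The integral equals $\frac{21}8\ln4.2-\frac{13}4\ln2.6=0.662$.

Let $X=1+P(Q)-W_D\ge1-0.017\,T$. By (d), $1+\Delta_0\le X$, while $1+\Delta_b\ge X-\eta-\delta$. Therefore

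$$-F\le\frac{\eta+\delta}{X(X-\eta-\delta)}\le\frac{0.337\,T}{(1-0.017\,T)(1-0.354\,T)}.\tag{19}$$

For $T\le1$ this is at most $0.531\,T$. Multiplying by $7.0\,T^2/0.827$ gives the lower limit in Eq. (15).

We turn to the upper limit. Since $\Delta_0$ lies between $\Gamma(Q)$ and $\Gamma(\bar Q)$, it is at least as large as one of them. If $\Delta_0\ge\Gamma(Q)$, then $1+\Gamma(Q)\ge1-\eta-W_D\ge0.948$ gives

$$F\le\frac1{0.948}-\frac1{0.948+0.302}<0.26.$$

If instead $\Delta_0\ge\Gamma(\bar Q)$, we must limit how far $G(\bar Q)$ can fall below $G(Q)$. Write

$$G(q)=t\mu\int_0^\infty\frac{f(x)\,dx}{(x+Q)(x+q)},\qquad f(x)=\frac{x(x+Q)}{(x+M_3^2)(x+D)}\cdot(x+M_3^2)\gamma(x).$$

The factor $(x+M_3^2)\gamma$ is positive and increasing, because $M_1<M_3$. The derivative of the first factor has the sign of

$$(M_3^2+D-Q)\,x^2+M_3^2D\,(2x+Q),$$

which is positive by (c). So $f$ is increasing, and so is $(x+Q)/(x+\bar Q)$. Under the probability measure $Q\,dx/(x+Q)^2$, the mean of a product of two increasing functions is at least the product of their means (Chebyshev's inequality). With $n=\bar Q/Q\le6.25$, this gives

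$$\frac{G(\bar Q)}{G(Q)}\ge\int_0^\infty\frac{Q\,dx}{(x+Q)(x+\bar Q)}=\frac{\ln n}{n-1}\ge r\equiv0.349.\tag{20}$$

Let $B=1-W(\bar Q)-W_D\ge0.889$. Since $W(Q)\ge W(\bar Q)$, we have $1+\Delta_0\ge B+rG(Q)$ and $1+\Delta_b\le Y\equiv B+\delta+G(Q)$. Now $B+rG(Q)=rY+C$, where $C=B(1-r)-r\delta\ge0.473$. The Cauchy–Schwarz inequality gives

$$\frac1{rY+C}\le\frac r{rY}+\frac{(1-\sqrt r)^2}C.$$

The unknown $G(Q)$ thus cancels from $F$, leaving

$$F\le\frac{(1-\sqrt r)^2}{B(1-r)-r\delta}\le0.354.\tag{21}$$

Multiplying by $7.0\,T^2/0.827$ gives the upper limit, and Eq. (15) is proved.

Solution II needs $z>0.94$, so by Eq. (15) it can occur only for $M_A<36\ {\rm GeV}\times\tan\beta$. The ditau limit instead gives $z\le0.75$. **The second solution is therefore excluded for the whole class of models.** Only solution I remains, and Eq. (14) then predicts

$$A_{\Delta\Gamma}>0.91,\qquad\tau_H-0.007\ {\rm ps}<\tau_{\mu\mu}\le\tau_H.\tag{22}$$

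At present the data allow the full range $-1\le A_{\Delta\Gamma}\le1$. The error on $A_{\Delta\Gamma}$ projected for 300 fb$^{-1}$ is 0.3 [8]. Any significantly shorter lifetime would thus be sufficient to rule these models out.

Eq. (6) omits terms without the $\tan^3\beta$ enhancement. The charged Higgs loop [17], of order $\tan^2\beta$, adds about 0.05 to $z$ at $M_A=2$ TeV and $\tan\beta=50$. This is well inside the gap between 0.75 and 0.94. We have not bounded two loop terms or corrections of order $v^2/M_{\rm SUSY}^2$.

The dependence on our assumptions can be read from Eqs. (19)–(21).

- Admitting a metastable vacuum with $a=1.5$ changes the constants in Eq. (15) to $-6.3$ and 3.2. Solution II remains excluded.
- Replacing 0.4 in (d) by 1/2 or 1/3 changes the constant 3.0 to 2.6 or 3.5. With no lower limit on $m_Q$ at all, $r=0$ and solution II still requires $M_A<3.2\,T$ TeV.
- The sign of $\mu$ is essential. For $\Delta_0<0$, as in the benchmark of Ref. [8], Eq. (12) gives the exact condition for solution II to be reachable, namely $z_+>0.94$.

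A phase in $A_t$ does not restore solution II in the setting of Eq. (13). The ditau limit gives $K\le1.75$, so the disc implies $|z|^2\le0.308-0.351\,{\rm Re}\,z$. Eliminating ${\rm Re}\,z$ with Eq. (14) and using $R>0.72$ gives $\rho|z|^2/R<0.24$. Thus $\tau_{\mu\mu}>\tau_H-0.05$ ps for any phase.

We consider next the largest possible branching ratio. With the ditau limit, Eq. (15) gives $z\ge-1.125$, and hence $Br<2.1\times10^{-8}$ for $\tan\beta\le50$. At $\tan\beta=55$ and $M_A\ge2$ TeV, Eqs. (16) and (19) give $z\ge-1.62$ and $Br<3.4\times10^{-8}$. These replace the values $7\,(14)\times10^{-8}$ of Ref. [3], now with no limits on $m_0$, $m_{1/2}$ or $A_0$ beyond those implied by (d) and (e).

The table compares the ceilings on $Br\times10^9$ at $\tan\beta=50$.

| $M_A$ (TeV) | 2 | 3 | 5 | 10 |
|---|---|---|---|---|
| Fit of Ref. [4], Eq. (1) | 15.6 | 11.1 | 10.1 | 10.0 |
| Stop and gluino loops, Eq. (13) | 13.2 | 6.9 | 4.7 | 3.9 |
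| All loops, Eq. (15) | 20.6 | 9.0 | 5.2 | 4.0 |

The sharp bound of Eq. (13) lies below the fitted envelope at every $M_A$. With $s=({\rm TeV}/M_A)^2$, their difference is $(6.3-22.2s+26.1s^2)\times10^{-9}$, which has no real zero.

Eq. (15) also covers the electroweak loops and split squark masses. It is not sharp, because the loops were maximized separately, and it improves numerically on Eq. (1) only above $M_A\simeq2.6$ TeV. Scans that impose further constraints can give narrower ranges within the mass region they cover [5]. Unlike Eq. (1), both bounds tend to the SM value at large $M_A$. In particular, a 10% shift of the rate in either direction requires $M_A<10$ TeV for $\tan\beta\le50$, however heavy the superpartners are.

**6. R PARITY VIOLATING MODELS.** When R parity is broken, sneutrino exchange generates the same operator at tree level [3,18]. Let $\lambda_{i22}$ and $\lambda'_{i23}$ be the sneutrino couplings to $\bar\mu_R\mu_L$ and $\bar b_Rs_L$. Matching to the normalization of Eq. (6), with $v=174$ GeV and $m_b\simeq2.4$ GeV at the TeV scale, gives

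$$|z|=\frac{\kappa v^2\,|\lambda_{i22}\lambda'_{i23}|}{m_bm_\mu|V_{tb}V_{ts}|\,m_{\tilde\nu}^2}\simeq8\times10^3\,|\lambda_{i22}\lambda'_{i23}|\left(\frac{\rm TeV}{m_{\tilde\nu}}\right)^2.\tag{23}$$

There is no analogue of Eq. (11) here. For the couplings of magnitude 0.02 used in Ref. [3], solution II is reached at $m_{\tilde\nu}\simeq1.8$ TeV for the destructive sign, at any $\tan\beta$. Large interfering solutions in these models were noted in Ref. [18]. In view of Eq. (22), the lifetime can separate them from the models of Sec. 2 even when the branching ratios agree.

**7. CONCLUSIONS.** We have bounded the Higgs mediated $B_s\to\mu^+\mu^-$ amplitude without scanning over superpartner masses. Vacuum stability and the sharp inequality of Eq. (9) fix the exact range generated by the stop loop. For $\mu>0$ and unified gaugino masses, the gaugino loops can be bounded as well, giving Eq. (15).

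Under conditions (a)–(e) and the ditau limit on $M_A$, the second solution allowed by the LHCb data cannot occur for $\tan\beta\le50$. The measured rate then confines the amplitude to $-0.03<z<0.17$ and fixes the effective lifetime to within 0.007 ps. A lifetime near 1.43 ps would exclude these models, and would point instead to possibilities such as $\mu<0$, larger $\tan\beta$, new flavor structure or R parity violation.
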